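# Orbifolds, Finite Quotients and Global Homotopy Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every orbifold with stabilizers of bounded order has the stable global homotopy type of a quotient $M/\!\!/G$ of a manifold by a *finite* group. The group depends only on the dimension and on the bound. It follows that cohomology theories on such orbifolds are the same as equivariant cohomology theories for finite groups, whether or not they are represented by an orthogonal spectrum. We also show that every closed orbifold is bordant to the quotient of a closed manifold by a finite group. Orbifold bordism and derived orbifold bordism are identified with sequential colimits of equivariant bordism groups of symmetric groups.

**Contents**

1. Introduction
2. Orbifolds
3. Hall's Universal Group
4. Orbifolds as Finite Quotients
5. Orbifold Cohomology Theories
6. Orbifold Bordism

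## 1 Introduction

This paper reduces the stable homotopy theory of orbifolds to that of finite group actions on manifolds. It continues the study of orbifolds by means of global homotopy theory, which was proposed by Schwede [Sch18] and carried out by Juran [Jur20].

Orbifolds go back to Satake [Sat56] and Thurston [Thu79]. Locally, an orbifold is the quotient $M/\!\!/G$ of a manifold by a finite group. We call it a *finite quotient* if this is true globally; such orbifolds are also known as very good. Many orbifolds are not finite quotients, the simplest example being a sphere with one cone point.

The usual remedy is to allow compact Lie groups of positive dimension. An effective orbifold is a quotient of its frame bundle, and Henriques and Metzler [HM04] found presentations of many ineffective orbifolds. Pardon [Par22] proved that every orbifold with stabilizers of bounded order is the quotient of a manifold by a unitary group; see also [BL26].

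Such presentations are the traditional source of orbifold cohomology theories, as in the work of Adem and Ruan [AR03] and of Pronk and Scull [PS10]. Building on Gepner and Henriques [GH07], Juran assigns to an orbifold $X$ a stable global homotopy type $\Sigma^\infty_+X$. Each orthogonal spectrum $E$ then yields groups $E^*(X)$, which agree with $E^*_G(M)$ when $X=M/\!\!/G$. He observes that these groups only depend on the part of $E$ that is seen by finite groups. Two questions suggest themselves. Can the infinite groups be removed from the geometric side as well? And which orbifold cohomology theories are there altogether?

Our main result answers the first question. *For all $d$ and $m$ there is a finite group $G$ with the following property. For every orbifold $X$ of dimension at most $d$ with stabilizers of order at most $m$, there are a $G$-manifold $M$ and a map*
$$M/\!\!/G\longrightarrow X$$
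*which induces an isomorphism on every orbifold cohomology theory, and an equivalence of stable global homotopy types* (Theorem 4.1, Proposition 5.2 and Theorem 5.3). The orbifold $M/\!\!/G$ is an open subset of $X\times\mathbb R^k$ whose fibers over $X$ are acyclic. The corresponding statement for unstable homotopy types is false.

This also answers the second question. *Every equivariant cohomology theory for finite groups extends uniquely to all orbifolds with stabilizers of bounded order, and every cohomology theory on these orbifolds arises in this way* (Theorem 5.7). For coherent theories with values in spectra, an extension can be obtained by gluing; this is contained in the work of Clough, Cnossen and Linskens [CCL24]. Cohomology groups cannot be glued, and our theorem assumes neither a representing object nor any higher coherence.

A relative version of the construction applies to bordism. *Every closed orbifold is bordant to a finite quotient.* More precisely, consider the symmetric groups $\Gamma_0=\Sigma_3$, $\Gamma_1=\Sigma_6$, $\Gamma_2=\Sigma_{720},\dots$, each embedded in the next by its regular action. We prove that
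$$\Omega^{\mathrm{orb}}_*\;\cong\;\operatorname*{colim}_i\,\Omega^{\Gamma_i}_*$$
for the usual tangential structures (Theorem 6.1). The same holds for Pardon's derived orbifold bordism [Par23], which is used in symplectic topology [AB24] (Theorem 6.5). To our knowledge, none of these reductions to finite groups has been observed before.

The proofs use the union $\Gamma$ of the groups $\Gamma_i$, which is Hall's universal group [Hal59]. Near a point with stabilizer $K$, the presentations of an orbifold as a quotient by $\Gamma$ form the classifying space of the centralizer of $K$ in $\Gamma$. This space is not contractible, but it is acyclic. We can therefore glue local presentations after replacing the simplices of a triangulation by finite acyclic complexes.

Several techniques are borrowed. The acyclicity argument is that of [BDH80], [Var85] and [Ber89], and the acyclicity of $\Gamma$ itself is known. The replacement of simplices is modeled on Maunder's proof [Mau81] of the Kan–Thurston theorem [KT76]. The passage to finite complexes is a form of results of Vogel [Vog77] and of Hausmann and Vogel [HV78]. Pardon's proof is also an induction over simplices, but his theorem is not used here.

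### Organization of the paper

Section 2 collects facts about coverings and triangulations of orbifolds and introduces acyclic thickenings. Section 3 contains the group theory. The main construction is carried out in Section 4. We apply it to cohomology theories and global homotopy types in Section 5, and to bordism in Section 6.

### Conventions

Manifolds are smooth, Hausdorff, second-countable and of bounded dimension. An *orbifold* is a proper foliation groupoid as in [Moe02], not necessarily effective. We choose étale models whenever convenient. A *map* of orbifolds is a morphism in the localization at the essential equivalences, that is, an isomorphism class of bibundles. We write $|X|$ for the orbit space and identify its open subsets with open suborbifolds of $X$.

A space is *acyclic* if it has the integral homology of a point. A discrete group is acyclic if its classifying space is. Groups are regarded as groupoids with one object.

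For a simplicial complex $A$, we write $\pi A$ for the fundamental groupoid with the vertices as objects. It is generated by the edges, with one relation for each triangle. Hence functors on the groupoids of subcomplexes which agree on all intersections extend uniquely to the union.

## 2 Orbifolds

We first describe finite quotients in terms of coverings. Afterwards we fix suitable triangulations and define the maps which appear in the main theorem.

### 2.1 Finite Quotients and Coverings

**Definition 2.1 (Bounded, finite quotient).** An orbifold has *type $(d,m)$* if its dimension is at most $d$ and all stabilizers have order at most $m$. It is *bounded* if it has type $(d,m)$ for some $d$ and $m$. It is a *finite quotient* if it is equivalent to $M/\!\!/G$ for a finite group $G$ acting on a manifold $M$.

Finite quotients are bounded, and so are orbifolds with compact orbit space.

**Definition 2.2 (Covering, free covering).** Let $G$ be a countable group and let $X$ be an étale orbifold with object manifold $X_0$. A *$G$-covering* of $X$ is a principal $G$-bundle $P\to X_0$ with a commuting action of the groupoid $X$. It is *free* if every stabilizer of $X$ acts freely on the corresponding fiber.

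If $P$ is free, then $M=P/X$ is a $G$-manifold and $P$ is an invertible bibundle between $X$ and $M/\!\!/G$. Conversely, every equivalence $X\simeq M/\!\!/G$ gives a free $G$-covering. Free coverings can be pulled back along continuous morphisms of groupoids which are injective on stabilizers. They can also be induced along an inclusion $H\subset G$, which replaces $M$ by $G\times_HM$.

Let $\Pi X$ be the fundamental groupoid of $X$. Its objects are the points of $X_0$, and its morphisms are classes of strings of paths and arrows, see [BH99, Ch. III.G]. For a manifold $N$ we have $\Pi(X\times N)=\Pi X\times\Pi N$.

Monodromy identifies functors $\Pi X\to G$ with isomorphism classes of $G$-coverings with a marked point in each fiber, where the marking need not be continuous. Marked coverings have no non-trivial automorphisms. Therefore, functors on the members of an open cover which agree on the pairwise intersections glue to a unique functor on $\Pi X$. The covering is free if and only if the functor is injective on every stabilizer. We then call the functor *free* as well.

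**Example 2.3.** Let $U(1)$ act on $S^3\subset\mathbb C^2$ with weights $1$ and $p\ge2$. The quotient is the *teardrop*. It is simply connected as an orbifold and has a non-trivial stabilizer, so it admits no free covering. Both properties are invariants of the unstable global homotopy type. The teardrop is thus not even globally equivalent to a finite quotient.

### 2.2 Triangulations

Given a triangulation of $|X|$ and a simplex $\sigma$, let $O_\sigma$ be the *open star* of $\sigma$, that is, the union of the interiors of all simplices containing $\sigma$. For $\tau\subset\sigma$ we have $O_\sigma\subset O_\tau$. The open stars form a locally finite cover, and a non-empty intersection of open stars is an open star.

**Lemma 2.4.** *Let $X$ be an orbifold and let $\mathcal V$ be an open cover of $|X|$. There is a triangulation of $|X|$ whose closed vertex stars refine $\mathcal V$ and which has the following property. For every simplex $\sigma$,*
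$$O_\sigma\simeq\tilde O_\sigma/\!\!/K_\sigma,$$
*where $K_\sigma$ is the stabilizer of the barycenter of $\sigma$ and the $K_\sigma$-manifold $\tilde O_\sigma$ contracts equivariantly to a fixed point.*

*In particular, $\Pi O_\sigma$ is equivalent to $K_\sigma$, and a functor $\Pi O_\sigma\to G$ is free if and only if it is faithful.*

*Proof.* We follow [MP99, Sec. 1.2]. There is a triangulation of $|X|$ such that the order of the stabilizer is constant on each open simplex; see [PPT14] for a version which includes the ineffective case. Subdivide it so that each closed vertex star lies in a member of $\mathcal V$ and in the image of a chart $V/\!\!/K$ with $K$ finite.

The map $V\to V/K$ is a covering over each open simplex. It is proper with finite fibers, so every lift of an open simplex extends to the closed simplex. The preimage of $O_\sigma$ is therefore the disjoint union of the open stars of the lifts of $\sigma$, and $K$ permutes these transitively. Let $\tilde O_\sigma$ be one of them. It contracts linearly to the barycenter of the lift, and this contraction is equivariant for the stabilizer $K_\sigma$.

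The last statement holds because all stabilizers in $O_\sigma$ are subgroups of $K_\sigma$, and $K_\sigma$ itself occurs. ∎

### 2.3 Acyclic Thickenings

**Definition 2.5 (Box, acyclic thickening).** A *box* in $X\times\mathbb R^k$ is an open suborbifold of the form $O\times N$. An *acyclic thickening* of $X$ is a union of boxes
$$U=\bigcup_iO_i\times N_i\;\subset\;X\times\mathbb R^k$$
such that the family $(O_i)$ is locally finite and, for every $x\in|X|$, the fiber
$$U_x=\{y\in\mathbb R^k\mid(x,y)\in|U|\}$$
is acyclic.

**Remark 2.6.** An acyclic thickening $U$ of $X$ pulls back along any map $f\colon X'\to X$ to an acyclic thickening $f^*U$ of $X'$, with fibers $U_{f(x')}$. The fiberwise product of two acyclic thickenings is an acyclic thickening by the Künneth theorem. If $X$ is a finite quotient, then so is every open suborbifold of $X\times\mathbb R^k$.

## 3 Hall's Universal Group

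The aim of this section is Proposition 3.6, which solves the extension problem over a single simplex.

### 3.1 Centralizers

**Construction 3.1 (Hall's universal group).** Let $\Gamma_0=\Sigma_3$ and let $\Gamma_{i+1}$ be the group of permutations of the set $\Gamma_i$. Left multiplication embeds $\Gamma_i$ in $\Gamma_{i+1}$. Let $\Gamma$ be the union of these groups.

**Lemma 3.2 ([Hal59]).** *Every finite group embeds in $\Gamma$, and any two embeddings are conjugate. If $H\subset H'$ are finite groups, every embedding of $H$ extends to an embedding of $H'$.*

*Proof.* The group $\Gamma$ contains arbitrarily large symmetric groups. Two embeddings of $H$ in $\Gamma_i$ give two free $H$-actions on the set $\Gamma_i$. These are isomorphic, so the embeddings are conjugate in $\Gamma_{i+1}$. For the last statement, choose any embedding of $H'$ and conjugate it. ∎

**Definition 3.3 (Groupoid of embeddings).** For a groupoid $\mathcal K$ and a group $G$, let $\mathcal I(\mathcal K,G)$ be the groupoid of faithful functors $\mathcal K\to G$ and natural transformations.

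For a finite subgroup $K$ of $\Gamma$, Lemma 3.2 shows that $\mathcal I(K,\Gamma)$ is equivalent to the centralizer of $K$.

**Proposition 3.4.** *The centralizer $C$ of a finite subgroup $K$ of $\Gamma$ is acyclic, and it is generated by its finite perfect subgroups.*

*Proof.* Let $H$ be a finite subgroup of $C$. Choose a finite perfect group $P$ containing $H$, for example an alternating group. Extend the inclusion of the finite group $KH$ to an embedding $KH\times P\to\Gamma$, and let $\psi$ be its restriction to $P$. The image of $\psi$ lies in $C$ and commutes with $H$.

The two homomorphisms $K\times H\to\Gamma$ given by
$$(k,h)\longmapsto k\,\psi(h)\qquad\text{and}\qquad(k,h)\longmapsto kh\,\psi(h)$$
are injective. They are therefore conjugate by an element $u$. They agree on $K$, so $u$ lies in $C$, and
$$u\,\psi(h)\,u^{-1}=h\,\psi(h)\qquad\text{for all }h\in H.\tag{1}$$
Thus $h$ lies in the group generated by the finite perfect subgroups $u\psi(P)u^{-1}$ and $\psi(P)$. This proves the second claim.

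For the first claim it suffices to consider homology with coefficients in an arbitrary field. Let $n\ge1$ and suppose that $H_j(C)=0$ for $0<j<n$. The group $C$ is the directed union of its finite subgroups, so every class in $H_n(C)$ comes from a finite subgroup $H'$. Choose a finite subgroup $H\supset H'$ of $C$ such that $H_j(H')\to H_j(H)$ is zero for $0<j<n$.

Let $z$ be in the image of $H_n(H')\to H_n(H)$. By the Künneth theorem, the diagonal of $H$ sends $z$ to $z\times1+1\times z$. Hence the homomorphism $h\mapsto h\psi(h)$ sends $z$ to $\iota_*z+\psi_*z$, where $\iota\colon H\to C$ is the inclusion. By (1), it also sends $z$ to $\psi_*z$. We conclude that $\iota_*z=0$, and so $H_n(C)=0$. ∎

### 3.2 Finite Acyclic Complexes

The next lemma is in the spirit of [Vog77] and [HV78]. We give a direct proof by a cellularization argument of the kind used in [Cha96].

**Lemma 3.5.** *Let $Z$ be an acyclic CW complex whose fundamental group is generated by finite perfect subgroups. Every map from a finite complex to $Z$ factors up to homotopy through a finite acyclic complex.*

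*Proof.* Choose a base point and work in the $\infty$-category of based spaces. Let $\mathcal A$ be the full subcategory of finite acyclic complexes. It contains the point and is closed under pushouts, so the slice $\mathcal A_{/Z}$ is filtered. Consider the canonical map
$$p\colon W=\operatorname*{colim}_{(A\to Z)\in\mathcal A_{/Z}}A\longrightarrow Z.$$
A map from a finite complex to $W$ factors through a term of the colimit. It therefore suffices to prove that the homotopy fiber $F$ of $p$ is contractible.

The objects of $\mathcal A$ are compact, and every presheaf on $\mathcal A$ is the colimit of the representable presheaves over it. Hence $p$ induces an equivalence
$$\operatorname{map}_*(A,W)\xrightarrow{\ \simeq\ }\operatorname{map}_*(A,Z)\qquad\text{for all }A\in\mathcal A.\tag{2}$$
Taking fibers shows that $\operatorname{map}_*(A,F)$ is contractible. Passing to the colimit, we find that $\operatorname{map}_*(W,F)$ is contractible. It remains to show that $F$ is connected and a retract of $W$.

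Let $h_1,\dots,h_r$ generate a finite perfect subgroup of $\pi_1Z$. Write $h_i=w_i(h_1,\dots,h_r)$, where $w_i$ lies in the commutator subgroup of the free group. The $2$-complex of the presentation $\langle x_1,\dots,x_r\mid x_i=w_i\rangle$ is acyclic, and it admits a map to $Z$ sending $x_i$ to $h_i$. Thus $\pi_1Z$ is generated by the images of maps from objects of $\mathcal A$. In particular, $p$ is surjective on fundamental groups. As $W$ is connected, so is $F$.

Let $a\colon A\to Z$ be a based map with $A\in\mathcal A$, and let $S$ be the space of unbased lifts of $a$ along $p$. Evaluation at the base point is a map $S\to F$. Its fiber over the base point is contractible by (2), so it is an equivalence. The evaluation map $A\times S\to a^*W$ is then an equivalence over $A$, and so the fibration $a^*W$ is trivial.

It follows that the classifying map $Z\to B\mathrm{Aut}(F)$ of $p$ is trivial on fundamental groups. It lifts to the universal cover, and it is null-homotopic by obstruction theory because $Z$ is acyclic. Hence $W\simeq Z\times F$, and $F$ is a retract of $W$. ∎

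**Proposition 3.6.** *Let $H$ be a finite subgroup of $\Gamma$, and let $m\ge1$ and $n\ge2$. There is a finite group $G$ with $H\subset G\subset\Gamma$ and the following property.*

*Let $\mathcal K$ be a groupoid equivalent to a group of order at most $m$. Let $A$ be a finite, possibly empty, simplicial complex of dimension at most $n$, and let $\rho\colon\pi A\to\mathcal I(\mathcal K,H)$ be a functor. Then $A$ is a full subcomplex of a finite acyclic simplicial complex $A'$ of dimension at most $n+1$ such that $\rho$ extends to a functor $\pi A'\to\mathcal I(\mathcal K,G)$.*

*The same property holds for $H=G=\Gamma$ and all $m$.*

*Proof.* The functor $\pi A\to\pi A'$ is injective on objects, so it is enough to extend $\rho$ up to natural isomorphism. We may thus assume that $\mathcal K$ is a group $K$. There are only finitely many groups of order at most $m$, and the property is preserved when $G$ is enlarged. We may therefore fix $K$.

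The groupoid $\mathcal I(K,H)$ is finite, so the $n$-skeleton $S$ of its classifying space is a finite complex. By Proposition 3.4 and Lemma 3.5, the inclusion of $S$ factors up to homotopy as
$$S\longrightarrow S'\longrightarrow B\mathcal I(K,\Gamma),$$
where $S'$ is finite and acyclic.

We can arrange that $S'$ has dimension at most $n+1$. Indeed, we may assume that $S$ maps into the $n$-skeleton of $S'$. The reduced homology of this skeleton is free, concentrated in degree $n$, and generated by the attaching maps of the $(n+1)$-cells. Attaching cells along spheres which represent a basis gives an acyclic complex. The map to $B\mathcal I(K,\Gamma)$ extends over these cells because the target is aspherical and $n\ge2$. By [Hat02, Thm. 2C.5], we may also assume that $S'$ is a simplicial complex.

By compactness, the map from $S'$ and the homotopy both take values in $B\mathcal I(K,G)$ for some finite $G\supset H$. This group does not depend on $A$ or $\rho$.

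Now $\rho$ is induced by a map $A\to S$. Let $A'$ be a simplicial mapping cylinder of the composite $A\to S\to S'$, which begins with a collar on the given triangulation of $A$. It contains $A$ as a full subcomplex, has dimension at most $n+1$, and is homotopy equivalent to $S'$. The map $A'\to S'\to B\mathcal I(K,G)$ induces the required functor.

For the last statement, note that $\pi A$ is finitely generated. Every functor $\pi A\to\mathcal I(K,\Gamma)$ therefore takes values in $\mathcal I(K,H)$ for some finite $H$. ∎

## 4 Orbifolds as Finite Quotients

We can now prove the main result.

**Theorem 4.1.** *For all $d$ and $m$ there is a finite group $G$ such that every orbifold $X$ of type $(d,m)$ has an acyclic thickening*
$$M/\!\!/G\;\simeq\;U\;\subset\;X\times\mathbb R^{2d+7},$$
*where $M$ is a $G$-manifold. If $|X|$ is compact, then $M$ can be chosen to have the equivariant homotopy type of a finite $G$-CW complex.*

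*Without a bound on the stabilizers, there is still an acyclic thickening of the form $M/\!\!/\Gamma$.*

The proof needs two lemmas. With a view to Section 6, we work relative to a subcomplex. Fix the following data:

- a triangulation of $|X|$ as in Lemma 2.4, with a subcomplex $L$;
- an open set $O$ containing $O_\sigma$ for all simplices $\sigma$ of $L$;
- a finite subgroup $H$ of $\Gamma$ and a free functor $\lambda\colon\Pi O\to H$.

For Theorem 4.1 itself, $L$ and $O$ are empty and $H$ is trivial.

For $\tau\subset\sigma$, restriction defines a functor $\mathcal I(\Pi O_\tau,G)\to\mathcal I(\Pi O_\sigma,G)$, because on open stars the faithful functors are the free ones.

**Lemma 4.2.** *There is a finite group $G$ with $H\subset G\subset\Gamma$, depending only on $d$, $m$ and $H$, for which the following exists: a countable, locally finite simplicial complex $T$ of dimension at most $d+3$, which is a union of finite acyclic subcomplexes $T_\sigma$ indexed by the simplices of $|X|$, together with functors*
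$$\rho_\sigma\colon\pi T_\sigma\longrightarrow\mathcal I(\Pi O_\sigma,G)$$
*such that:*

*(a) $T_\sigma\cap T_\tau=T_{\sigma\cap\tau}$, where $T_\emptyset=\emptyset$.*

*(b) For $\tau\subset\sigma$, the restriction of $\rho_\sigma$ to $\pi T_\tau$ is the composite of $\rho_\tau$ with the restriction from $O_\tau$ to $O_\sigma$.*

*(c) For $\sigma$ in $L$, we have $T_\sigma=\sigma$, and $\rho_\sigma$ is constant with value the restriction of $\lambda$.*

*Proof.* Put $G_{-1}=H$. For $0\le j\le d$, let $G_j$ be the group obtained by applying Proposition 3.6 to $G_{j-1}$, $m$ and $n=j+2$. Put $G=G_d$.

We start with a copy of $L$, on which everything is prescribed by (c). We treat the remaining simplices by induction on their dimension $j$. We arrange that $T_\sigma$ has dimension at most $j+3$ and that $\rho_\sigma$ takes values in $\mathcal I(\Pi O_\sigma,G_j)$.

Let $\sigma$ be a $j$-simplex which is not in $L$. Let $A$ be the union of the complexes $T_\tau$ for the proper faces $\tau$ of $\sigma$. It is finite of dimension at most $j+2$. By (a) and (b), the functors $\rho_\tau$, followed by restriction to $O_\sigma$, agree on all intersections. They glue to a functor
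$$\pi A\longrightarrow\mathcal I(\Pi O_\sigma,G_{j-1}).$$
Since $\Pi O_\sigma$ is equivalent to $K_\sigma$, Proposition 3.6 provides a finite acyclic complex $T_\sigma\supset A$ and an extension $\rho_\sigma$.

We attach $T_\sigma$ along $A$, using new vertices for each $\sigma$. As $A$ is full in $T_\sigma$, the result is a simplicial complex, and (a) and (b) continue to hold. A simplex of $T$ which first appears in $T_\tau$ belongs to $T_\sigma$ only if $\tau\subset\sigma$. Hence $T$ is locally finite. ∎

**Lemma 4.3.** *Fix a triangulation of $\mathbb R^k$. There are a continuous map $r\colon\mathbb R^k\to\mathbb R^k$ and open neighborhoods $N(A)$ of all subcomplexes $A$ such that $N(A)\cap N(B)=N(A\cap B)$, and such that $r$ restricts to a homotopy equivalence $N(A)\to A$ for every $A$.*

*Proof.* Let $y_v$ be the barycentric coordinates of a point $y$, and let $\mu(y)$ be half of their maximum. Let $\delta(y)$ be the simplex spanned by the vertices $v$ with $y_v\ge\mu(y)$. We have $\delta(y')\subset\delta(y)$ for all $y'$ near $y$. Thus
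$$N(A)=\{y\mid\delta(y)\subset A\}$$
is an open neighborhood of $A$, and the formula for intersections is clear.

Let $r(y)\in\delta(y)$ be the point whose coordinates are proportional to $\max(y_v-\mu(y),0)$. Every point $y'$ on the segment from $y$ to $r(y)$ satisfies $\delta(y')\subset\delta(y)$. The linear homotopy from the identity to $r$ therefore preserves both $A$ and $N(A)$. ∎

**Construction 4.4 (The thickening and its covering).** Put $k=2d+7$ and choose a proper piecewise linear embedding $T\subset\mathbb R^k$. Triangulate $\mathbb R^k$ so that a subdivision of $T$ is a subcomplex, and write $N_\sigma=N(T_\sigma)$. Define
$$U=\bigcup_\sigma O_\sigma\times N_\sigma\;\subset\;X\times\mathbb R^k.$$
A point $x$ in the interior of $\tau$ lies in $O_\sigma$ exactly if $\sigma\subset\tau$. Hence $U_x=N_\tau\simeq T_\tau$, and $U$ is an acyclic thickening.

Join each point of $T$ by a straight path to a vertex of the smallest simplex containing it, using the original triangulation of $T$. This defines functors $\Pi T_\sigma\to\pi T_\sigma$. The composites
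$$\Pi N_\sigma\xrightarrow{\ r\ }\Pi T_\sigma\longrightarrow\pi T_\sigma$$
are strictly compatible with inclusions of faces. Composing them with $\rho_\sigma$ and passing to adjoints gives free functors
$$\bar\rho_\sigma\colon\Pi(O_\sigma\times N_\sigma)=\Pi O_\sigma\times\Pi N_\sigma\longrightarrow G.$$
By (a), the boxes of $\sigma$ and $\tau$ intersect in $(O_\sigma\cap O_\tau)\times N_{\sigma\cap\tau}$. If this is non-empty, then by (b) both $\bar\rho_\sigma$ and $\bar\rho_\tau$ agree there with $\bar\rho_{\sigma\cap\tau}$. The functors therefore glue to a free functor $\Pi U\to G$, that is, to a free $G$-covering of $U$.

By (c), on the union of the boxes indexed by $L$ this functor is the composite of $\lambda$ with the projection to $O$.

*Proof of Theorem 4.1.* The free covering of Construction 4.4 gives an equivalence $U\simeq M/\!\!/G$.

If $|X|$ is compact, there are finitely many boxes. Each of their non-empty intersections has the form $O_\sigma\times N_\tau$. The homotopies of Lemmas 2.4 and 4.3 lift to the covering. Thus the preimage of $O_\sigma\times N_\tau$ in $M$ is equivariantly homotopy equivalent to a bundle over $T_\tau$ with fiber $G/K_\sigma$. This is a finite $G$-CW complex, and $M$ is a finite homotopy colimit of such preimages.

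If the stabilizers are unbounded, we take $G_j=\Gamma$ for all $j$ in Lemma 4.2 and use the last statement of Proposition 3.6. The rest of the construction is unchanged. ∎

**Remark 4.5.** The group $G$ cannot be chosen solvable if $d\ge2$ and $m\ge2$. Let $U$ be an acyclic thickening of the teardrop. By Proposition 5.2 below, applied to Borel cohomology, $U$ is connected and its orbifold fundamental group is perfect. A free covering maps this group onto a non-trivial perfect subgroup of $G$.

## 5 Orbifold Cohomology Theories

We first show that acyclic thickenings are invisible to cohomology. We then deduce the statement about global homotopy types and the classification of cohomology theories.

### 5.1 Invariance under Acyclic Thickenings

Let $\mathcal C$ be the category of all orbifolds, of bounded orbifolds, or of finite quotients. In each case, $\mathcal C$ contains with $X$ all open suborbifolds of $X\times\mathbb R^k$.

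A *triad* $(X;A,B)$ is an orbifold $X$ covered by open suborbifolds $A$ and $B$. A map of triads $(X';A',B')\to(X;A,B)$ is a map which sends $A'$ into $A$ and $B'$ into $B$.

**Definition 5.1 (Cohomology theory).** A *cohomology theory* on $\mathcal C$ is a contravariant functor $h^*$ to graded abelian groups, together with boundary maps $h^n(A\cap B)\to h^{n+1}(X)$ which are natural in the triad, such that:

- the projection induces an isomorphism $h^*(X)\cong h^*(X\times\mathbb R)$;
- the Mayer–Vietoris sequence of every triad is exact;
- if $X$ is a countable disjoint union of open suborbifolds $X_i$, then restriction induces an isomorphism $h^*(X)\cong\prod_ih^*(X_i)$.

A *morphism* of cohomology theories is a natural transformation which commutes with the boundary maps.

A map of triads induces maps on the total orbifolds, on the two open parts and on their intersection. By the five lemma, if three of these four maps are isomorphisms on $h^*$, then so is the fourth.

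**Proposition 5.2.** *Let $h^*$ be a cohomology theory on $\mathcal C$, and let $U$ be an acyclic thickening of an orbifold $X$ in $\mathcal C$. Then $h^*(X)\to h^*(U)$ is an isomorphism.*

*Proof.* Suppose first that $U=X\times N$. If $N$ is contractible, it is smoothly contractible and the claim follows from the first axiom. In general, put
$$N_+=(N\times\mathbb R)\cup(\mathbb R^k\times\mathbb R_{>0}),\qquad N_-=(N\times\mathbb R)\cup(\mathbb R^k\times\mathbb R_{<0}).$$
These open sets are contractible, as one sees by moving the last coordinate to $\pm1$. Their intersection is $N\times\mathbb R$. Their union is simply connected and acyclic, hence contractible. The map of triads
$$\bigl(X\times(N_+\cup N_-);\,X\times N_+,\,X\times N_-\bigr)\longrightarrow(X;X,X)$$
now proves the claim for $N\times\mathbb R$, and therefore for $N$.

Suppose next that $U$ is a finite union of boxes. Then there are only finitely many different fibers, and $U_{x'}\supset U_x$ for all $x'$ near $x$. We argue by induction on the number of different fibers; if there are none, $X$ is empty. Let $N$ be a fiber which is minimal under inclusion. The sets
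$$A=\{x\mid U_x\supset N\},\qquad B=\{x\mid U_x\ne N\}$$
are open and cover $X$. The projection is a map of triads
$$(U;\,A\times N,\,U|_B)\longrightarrow(X;A,B),$$
and the two parts of $U$ intersect in $(A\cap B)\times N$. We obtain isomorphisms over $A$ and $A\cap B$ from the first case, and over $B$ from the induction hypothesis.

In general, choose a proper continuous function $\varphi\colon|X|\to[0,\infty)$. Let $A$ and $B$ be the unions of the sets $\varphi^{-1}(j-1,j+1)$ for even and for odd $j$, respectively. Each of $A$, $B$ and $A\cap B$ is a disjoint union of relatively compact open sets. Over such a set, $U$ is a finite union of boxes. The third axiom and the five lemma complete the proof. ∎

### 5.2 The Stable Global Homotopy Type

We write $\Sigma^\infty_+X$ for the orthogonal spectrum assigned to $X$ in [Jur20, Sec. 5.2], and $\mathcal{GH}$ for the global stable homotopy category. For an orthogonal spectrum $E$, put
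$$E^n(X)=\mathcal{GH}(\Sigma^\infty_+X,E[n]).$$
Juran proves that $E^*$ inverts essential equivalences, is additive and has Mayer–Vietoris sequences. He also identifies $\Sigma^\infty_+(M/\!\!/G)$ with the suspension spectrum of the semifree orthogonal space $\mathbf L_{G,V}M$, where $V$ is a non-zero faithful representation. This gives $E^*(M/\!\!/G)\cong E_G^*(M)$.

**Theorem 5.3.** *For all $d$ and $m$ there is a finite group $G$ with the following property. For every orbifold $X$ of type $(d,m)$, there are a $G$-manifold $M$ and a map $M/\!\!/G\to X$ which induces an isomorphism*
$$\Sigma^\infty_+\mathbf L_{G,V}M\;\cong\;\Sigma^\infty_+X$$
*in $\mathcal{GH}$. In particular, $E^*(X)\cong E^*_G(M)$, naturally in the orthogonal spectrum $E$.*

*Proof.* We check that $E^*$ satisfies Definition 5.1. Its boundary maps are natural because they come from a homotopy pushout square which depends functorially on the triad. The unstable global type of $X$ is given by the realizations of the groupoids of morphisms from compact Lie groups to $X$. Replacing $X$ by $X\times\mathbb R$ multiplies each of these spaces by $\mathbb R$, so $E^*$ is homotopy invariant.

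Let $U\simeq M/\!\!/G$ be as in Theorem 4.1. By Proposition 5.2, the map $\Sigma^\infty_+U\to\Sigma^\infty_+X$ induces a bijection on $\mathcal{GH}(-,E)$ for every $E$. It is an isomorphism by the Yoneda lemma. ∎

**Example 5.4 ($K$-theory and Borel cohomology).** Let $X$ have compact orbit space. By Theorem 4.1 we can replace $M$ by a finite $G$-CW complex $A$. Then $\mathbf{KU}^0(X)$ is the Grothendieck group $K_G(A)$ of equivariant vector bundles for a finite group. At the same time, every generalized cohomology theory takes the same value on the classifying space of $X$ as on $A\times_GEG$.

### 5.3 Classification

The following is a version for manifolds of Lück's notion of an equivariant cohomology theory [Lüc05], restricted to finite groups.

**Definition 5.5 (Equivariant cohomology theory for finite groups).** Consider pairs $(G,M)$ of a finite group and a $G$-manifold. A morphism $(G,M)\to(H,N)$ consists of a homomorphism $\alpha\colon G\to H$ and an $\alpha$-equivariant smooth map.

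An *equivariant cohomology theory for finite groups* is a contravariant functor $(G,M)\mapsto h^*_G(M)$ together with boundary maps for invariant open triads, natural for all morphisms. We require the three axioms of Definition 5.1 for each $G$, and the following *induction axiom*: if the kernel of $\alpha\colon G\to H$ acts freely on $M$, then
$$h^*_H(H\times_GM)\longrightarrow h^*_G(M)$$
is an isomorphism.

The next lemma is essentially contained in [PS10].

**Lemma 5.6.** *The category of cohomology theories on finite quotients is equivalent, via $h^*_G(M)=h^*(M/\!\!/G)$, to the category of equivariant cohomology theories for finite groups.*

*Proof.* The morphisms in the induction axiom induce equivalences of orbifolds, so the formula defines an equivariant theory. Conversely, let an equivariant theory be given.

A map $M/\!\!/G\to N/\!\!/H$ is an isomorphism class of $(G\times H)$-manifolds $P$ with equivariant maps $M\leftarrow P\to N$, the first of which is a principal $H$-bundle. By the induction axiom it defines a homomorphism
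$$P^*\colon h^*_H(N)\longrightarrow h^*_{G\times H}(P)\cong h^*_G(M).$$
The composite of $P$ with a second bibundle $P'$ is $(P\times_NP')/H$. Pulling back to $P\times_NP'$, which is a principal bundle over $M$, shows that the construction respects composition.

The bibundle of a morphism $(\alpha,f)$ is $M\times H$. It has a section which is equivariant along $(\mathrm{id},\alpha)$, so in this case $P^*=(\alpha,f)^*$. Thus the functor descends uniquely to the category of finite quotients. The formula for $P^*$ shows that boundary maps and morphisms of theories descend as well. ∎

**Theorem 5.7.** *Restriction is an equivalence from the category of cohomology theories on bounded orbifolds to the category of equivariant cohomology theories for finite groups.*

*Proof.* By Lemma 5.6 we may consider restriction to finite quotients. Let $h^*$ be a cohomology theory on finite quotients. By a *resolution* of a bounded orbifold we mean an acyclic thickening which is a finite quotient. Resolutions exist by Theorem 4.1.

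Let $f\colon X'\to X$ be a map, and let $p'\colon U'\to X'$ and $p\colon U\to X$ be resolutions. The pullback $W=(fp')^*U$ is an acyclic thickening of $U'$ and hence a finite quotient. Using Proposition 5.2, we define
$$f^*_{U',U}\colon h^*(U)\longrightarrow h^*(W)\xleftarrow{\ \cong\ }h^*(U').$$
Suppose that $a\colon Z\to U'$ and $b\colon Z\to U$ are maps of finite quotients with $fp'a=pb$. Then $a$ and the $\mathbb R^k$-component of $b$ define a map $Z\to W$ which lifts both $a$ and $b$. Therefore
$$a^*\circ f^*_{U',U}=b^*.\tag{3}$$
In particular, $f^*_{U',U}=\tilde f^*$ whenever $f$ lifts to a map $\tilde f\colon U'\to U$, and $\mathrm{id}^*_{U,U}$ is the identity.

Let $g\colon X''\to X'$ be another map and let $U''$ be a resolution of $X''$. Let $Z$ be the fiberwise product of $U''$, $g^*U'$ and $(fg)^*U$. This is an acyclic thickening of $U''$. Applying (3) to the three projections of $Z$ gives
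$$g^*_{U'',U'}\circ f^*_{U',U}=(fg)^*_{U'',U}.$$
Hence the groups $h^*(U)$ for different resolutions of $X$ are canonically isomorphic, and they define a functor $\bar h^*(X)=h^*(U)$. A finite quotient is a resolution of itself, so $\bar h^*$ extends $h^*$.

If $U$ resolves $X$, then $U\times\mathbb R$ resolves $X\times\mathbb R$, and $U|_A$ resolves each open suborbifold $A$. The axioms for $h^*$ therefore give homotopy invariance, additivity and exact Mayer–Vietoris sequences for $\bar h^*$.

It remains to check that the boundary maps are natural. If $f$ is a map of triads, cover $W$ by the preimages of the two parts of $X'$. Both $W\to U'$ and $W\to U$ are then maps of triads, so $f^*$ commutes with the boundary maps. For $f=\mathrm{id}$, this also shows that they do not depend on the resolution.

Thus $\bar h^*$ is a cohomology theory, and it depends functorially on $h^*$. Finally, if $h^*$ is already defined on all bounded orbifolds, then $p^*\colon h^*(X)\to h^*(U)=\bar h^*(X)$ is an isomorphism of cohomology theories by Proposition 5.2. So extension is inverse to restriction. ∎

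The proof also shows that natural products and cohomology operations extend uniquely from finite groups to bounded orbifolds.

**Example 5.8 (A theory without a representing spectrum).** Theorem 5.7 covers more theories than those of Section 5.2. Let $F(K)$ be the free abelian group on the set $\operatorname{Hom}(K,C_2)$. Bredon cohomology with the coefficient systems $G/K\mapsto F(K)$ is an equivariant cohomology theory for finite groups.

If it were represented by an orthogonal spectrum, there would be a transfer $F(C_2)\to F(C_4)$ whose composite with restriction is multiplication by $2$. This is impossible: $F(C_2)$ has rank two, while the image of restriction is spanned by the trivial homomorphism.

## 6 Orbifold Bordism

The manifold in Theorem 4.1 is not closed, and its dimension is larger than that of $X$. Up to bordism, both defects can be removed.

### 6.1 Closed Orbifolds

Fix one of the following types of structure: none, orientations, spin structures, stable complex structures or stable framings. Here stabilization is by trivial bundles. We only use that such a structure passes to products with euclidean spaces and to suborbifolds with trivialized normal bundle.

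Let $\Omega^{\mathrm{orb}}_n$ be the bordism group of closed $n$-dimensional orbifolds with the chosen structure. For a finite group $G$, let $\Omega_n^G$ be the bordism group of closed $n$-dimensional $G$-manifolds with an equivariant structure of the same type. The maps $M\mapsto M/\!\!/G$ are compatible with the induction maps $M\mapsto G\times_HM$.

**Theorem 6.1.** *Passage to the quotient orbifold is an isomorphism*
$$\operatorname*{colim}_i\,\Omega_n^{\Gamma_i}\;\xrightarrow{\ \cong\ }\;\Omega_n^{\mathrm{orb}}.$$
*Moreover, for each $m$ there is a finite group $G$ such that every closed $n$-dimensional orbifold with stabilizers of order at most $m$ is bordant to the quotient of a closed $G$-manifold.*

The geometric input is the following relative statement.

**Proposition 6.2.** *Let $X$ be an orbifold of type $(d,m)$ and let $C\subset|X|$ be closed. Let $P$ be a free $H$-covering of an open neighborhood $O$ of $C$, where $H\subset\Gamma$ is finite. There are a finite group $G$ with $H\subset G\subset\Gamma$, depending only on $d$, $m$ and $H$, a point $c\in\mathbb R^2$, and a suborbifold with boundary*
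$$W\subset X\times\mathbb R^2\times[0,1]$$
*of codimension two with trivialized normal bundle, such that:*

*(a) The projection $|W|\to|X|$ is proper.*

*(b) $W$ is a bordism from a suborbifold $Y\subset X\times\mathbb R^2$ to $X\times\{c\}$ with its standard normal framing.*

*(c) $Y$ has a free $G$-covering.*

*(d) Over a neighborhood of $C$, the framed suborbifold $Y$ equals $X\times\{c\}$, and its covering is induced from $P$.*

*Proof.* Choose a triangulation as in Lemma 2.4 for the cover $\{O,|X|\setminus C\}$. Let $L$ consist of the simplices which meet $C$ and of their faces. Then $L$ is a neighborhood of $C$, and $O_\sigma\subset O$ for all $\sigma$ in $L$. We apply Lemma 4.2 and Construction 4.4 to $L$ and a functor $\lambda$ which represents $P$.

Write $S^2=\mathbb R^2\cup\{\infty\}$, and let $q\colon T_+\wedge S^2\to S^2$ be the projection. Since $T_\sigma$ is acyclic, the restriction
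$$q\colon(T_\sigma)_+\wedge S^2\longrightarrow S^2$$
is a homology isomorphism of simply connected complexes, hence a homotopy equivalence. Let $\Phi_\sigma$ be the space of pairs consisting of a based map $g\colon S^2\to(T_\sigma)_+\wedge S^2$ and a based homotopy from $qg$ to the identity. This space is weakly contractible, and $\Phi_\tau\subset\Phi_\sigma$ for $\tau\subset\sigma$.

For $\sigma$ in $L$ we have $T_\sigma=\sigma$. A point $x\in\sigma$ then determines the element of $\Phi_\sigma$ given by $z\mapsto x\wedge z$ and the constant homotopy. By induction on the dimension, these maps extend to compatible maps $\sigma\to\Phi_\sigma$ on all closed simplices. They assemble to continuous maps
$$g\colon|X|\times S^2\longrightarrow T_+\wedge S^2,\qquad F\colon|X|\times S^2\times[0,1]\longrightarrow S^2,$$
where $F_0=qg$ and $F_s(x,\infty)=\infty$. After reparametrization, $F_s(x,z)=z$ whenever $s\ge\frac12$ or $x\in L$.

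Consider the open suborbifold $D=F_0^{-1}(\mathbb R^2)$ of $X\times\mathbb R^2$. On $|D|$, the map $g$ has a first component $t\colon|D|\to T$. If $x$ lies in the interior of $\sigma$, then $t(x,z)$ lies in $T_\sigma\subset U_x$. Hence
$$(x,z)\longmapsto(x,t(x,z))$$
is a continuous morphism $D\to U$ which is bijective on stabilizers. The covering of $U$ pulls back to a free $G$-covering of $D$. Over the interior of $L$ it is induced from $P$.

It remains to cut out a suborbifold. Using a partition of unity, choose a smooth function $\tilde F\colon F^{-1}(\mathbb R^2)\to\mathbb R^2$ with $|\tilde F-F|\le1$ which agrees with $F$ for $s$ near $1$ and over a neighborhood of $C$. By Sard's theorem, applied in countably many charts, $\tilde F$ and $\tilde F_0$ have a common regular value $c$. Put
$$W=\tilde F^{-1}(c),\qquad Y=\tilde F_0^{-1}(c).$$
The derivative of $\tilde F$ trivializes the normal bundles. The space $|W|$ is closed in the preimage under $F$ of a compact disc, and hence closed in $|X|\times S^2\times[0,1]$. This proves (a). The other statements hold by construction, since $Y\subset D$. ∎

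*Proof of Theorem 6.1.* Let $X$ be closed, and apply Proposition 6.2 with $C$ and $O$ empty and $H$ trivial. Then $W$ is compact and inherits the structure from $X$. It is a bordism between $X$ and a closed orbifold $Y\simeq M/\!\!/G$. This proves surjectivity and the last statement.

For injectivity, let $M$ be a closed $H$-manifold such that $M/\!\!/H$ bounds a compact orbifold $Z$. Put
$$X=Z\cup\bigl(\partial Z\times[0,\infty)\bigr),\qquad C=|\partial Z|\times[1,\infty).$$
The manifold $M$ defines a free $H$-covering of $\partial Z\times(0,\infty)$. Let $Y$ be given by Proposition 6.2. The part of $Y$ which lies over $Z\cup(\partial Z\times[0,2])$ is compact. By (d), its boundary is $\partial Z$, with the given structure and the induced covering. Its free $G$-covering therefore defines a compact $G$-manifold with boundary $G\times_HM$. ∎

**Remark 6.3.** The orbifolds $W$ and $Y$ have only those stabilizers and, up to trivial summands, those local representations which occur in $X$. Theorem 6.1 thus remains true when the allowed local types are restricted in the same way on both sides. In particular it applies to the bordism of effective oriented orbifolds studied by Druschel [Dru94].

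### 6.2 Derived Orbifolds

We use the following form of the definition in [Par23].

**Definition 6.4 (Chart, stabilization).** A *chart* is a triple $\xi=(X,E,s)$ consisting of an orbifold, a vector bundle and a smooth section whose zero set in $|X|$ is compact. Its *virtual dimension* is $\dim X-\operatorname{rk}E$. A *bordism* is a chart with boundary. The *stabilization* $\xi^V$ by a vector bundle $V$ over $X$ is the chart on the total space of $V$ with bundle $E\oplus V$ and section $s\oplus\mathrm{id}$.

Let $\Omega^{\mathrm{der}}_n$ be the group of charts of virtual dimension $n$ modulo bordism and stabilization. Let $\Omega_n^{G,\mathrm{der}}$ be defined in the same way with $G$-manifolds and equivariant bundles. We either consider charts without further structure, or with a stable complex structure on $TX-E$.

Shrinking $X$ to a neighborhood of the zero set is a special case of bordism. We may therefore assume that all orbifolds are bounded.

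**Theorem 6.5.** *Passage to the quotient orbifold is an isomorphism*
$$\operatorname*{colim}_i\,\Omega_n^{\Gamma_i,\mathrm{der}}\;\xrightarrow{\ \cong\ }\;\Omega_n^{\mathrm{der}}.$$

*Proof.* Given a chart $\xi=(X,E,s)$, apply Proposition 6.2 to $X$ with $C$ empty, and pull $E$ and $s$ back to $W$. The zero set remains compact by (a), and the structure is carried along by the normal framing. Thus $\xi$ is bordant to an equivariant chart $\xi_Y$.

Suppose that two equivariant charts are bordant as orbifold charts. We attach collars to the bordism and apply Proposition 6.2 as in the proof of Theorem 6.1, again pulling back the bundle and the section. This shows that the two charts become equivariantly bordant after induction to some $\Gamma_i$. Consequently, the class of $\xi_Y$ in the colimit depends only on the bordism class of $\xi$, and it is the class of $\xi$ if $\xi$ is already equivariant.

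Finally, a vector bundle $V$ over $X$ pulls back to $W$. Stabilizing $W$ gives a bordism between $\xi^V$ and the equivariant stabilization $(\xi_Y)^V$. Hence $\xi\mapsto\xi_Y$ descends to $\Omega_n^{\mathrm{der}}$ and is the required inverse. ∎

**Example 6.6 (Global Thom spectra).** The Pontryagin–Thom isomorphism of [Par23], applied to the orbifold $*/\!\!/G$, identifies $\Omega_*^{G,\mathrm{der}}$ with homotopical equivariant bordism. This is $\pi_*^G(\mathbf{MO})$ for charts without structure and $\pi_*^G(\mathbf{MU})$ for stably complex charts. In the second case we obtain
$$\Omega_*^{\mathrm{der}}\;\cong\;\operatorname{colim}\Bigl(\pi_*^{\Sigma_3}(\mathbf{MU})\to\pi_*^{\Sigma_6}(\mathbf{MU})\to\pi_*^{\Sigma_{720}}(\mathbf{MU})\to\cdots\Bigr),$$
with maps given by induction. In particular, a bordism invariant of derived orbifolds is the same as a sequence of homomorphisms on these equivariant homotopy groups which is compatible with induction.
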